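\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Ed}{\mathbb E^d}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\overline{\mathbb P}}
\newcommand{\Eb}{\overline{\mathbb E}}
\newcommand{\lb}{\bar\lambda}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{hyp}{Assumptions}
\numberwithin{equation}{section}

\begin{document}

\title[Exact large deviation rates for the contact process]{Exact large deviation rates for the contact process in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
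Consider the contact process on $\Zd$, conditioned to survive, in a stationary ergodic environment with bounded and uniformly supercritical rates. We find the exact quenched exponential rate of the upper large deviations of the hitting time $t(x)$, in every dimension and for deviations of every size. For the classical contact process, this gives a complete large deviation principle in the whole supercritical phase. When $d\ge2$, the rate involves the environment around $x$ through a single number. We show that this dependence can make the large deviation principle fail, and that it disappears for independent environments with large rates. We also prove that the quenched lower large deviations are exponentially unlikely without any independence assumption.
\end{abstract}

\maketitle

\section{Introduction}

A surviving contact process on $\Zd$ grows linearly and has an asymptotic shape. This is due to Durrett and Griffeath~\cite{DG82} and Bezuidenhout and Grimmett~\cite{BG} for the classical process, and to Garet and Marchand~\cite{GM12} in a random environment. Exponential bounds for the deviations from this shape were then obtained in~\cite{GM14}, where the existence of a rate function for a too slow growth was left open. This is the question studied here.

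Let $\lambda_c(\Zd)$ be the critical rate of the classical process and $\Ed$ the set of edges of $\Zd$. Fix $\lambda_c(\Zd)<\lambda_{\min}\le\lambda_{\max}$. An environment is an element $\lambda$ of $\Lambda=[\lambda_{\min},\lambda_{\max}]^{\Ed}$, and $x.\lambda=(\lambda_{x+e})_{e}$ is the environment seen from $x$. Under $\P_\lambda$, infected sites recover at rate $1$ and the infection crosses the edge $e$ at rate $\lambda_e$. We write $\xi^0_t$ for the process started from $\{0\}$, $\Pb_\lambda$ for the law conditioned on its survival, and
$$t(x)=\inf\{t\ge0:\ x\in\xi^0_t\},\qquad H_t=\{x\in\Zd:\ t(x)\le t\}.$$
The norm $\|\cdot\|$ is the supremum norm, $B^x_r=\{y\in\Zd:\|y-x\|\le r\}$ and $B_r=B^0_r$. The following is assumed throughout.

\begin{hyp}[$E_0$]
The law $\nu$ of the environment is carried by $\Lambda$, and is stationary and ergodic under the group of translations of $\Zd$.
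\end{hyp}

Two stronger conditions are used in~\cite{GM14}. Assumptions $(E)$ ask that the vectors along which $\nu$ is ergodic generate a dense cone, and Assumptions $(E')$ ask that the rates be i.i.d. Under $(E)$, there is a norm $\mu$, with unit ball $A_\mu$, such that $t(x)\sim\mu(x)$ almost surely on survival~\cite{GM12}. We will see in passing that $(E_0)$ is enough for this.

In dimension $d\ge2$, there are two ways of being late. The process can remain very small for a long time, possibly while moving. The cost of this is the deterministic function
$$J(y,s)=\lim_{n\to\infty}-\frac1n\log\,\sup_{t\ge ns}\P_\lambda\big(\xi^0_t=\{\lfloor ny\rfloor\}\big),\qquad (y,s)\in\Rd\times\R_+ .$$
The target can also be shielded from an infection that already surrounds it. Let $\zeta_t$ be the process started from $\{0\}$ in which the origin never recovers. By duality, the cost per unit time of shielding the origin is
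$$\kappa(\lambda)=\lim_{R\to\infty}\kappa_R(\lambda),\qquad \kappa_R(\lambda)=\lim_{T\to\infty}-\frac1T\log\P_\lambda(\forall t\le T\quad\zeta_t\subset B_R).$$
These limits exist, and $\kappa$ is bounded away from $0$ and $\infty$ on $\Lambda$. For $k>0$, we set
\begin{equation}\label{defI}
I_k(x,T)=\inf_{y\in\Rd,\ s\ge0}\Big\{J(y,s)+k\,\big(T-s-\mu(x-y)\big)^+\Big\}.
\end{equation}
Our main result is that these two mechanisms account for all upper large deviations.

\begin{theorem}\label{main}
Let $d\ge2$. For $\nu$-almost every $\lambda$, as $\|x\|\to\infty$ and uniformly in $T\ge0$,
$$\log\Pb_\lambda(t(x)>T)=-I_{\kappa(x.\lambda)}(x,T)+o(\|x\|+T).$$
\end{theorem}

The function $I_k(x,\cdot)$ vanishes on $[0,\mu(x)]$, and is strictly increasing and \emph{concave} on $[\mu(x),\infty)$. So Theorem~\ref{main} identifies the best exponent in the bound $\Pb_\lambda(t(x)\ge(1+\epsilon)\mu(x))\le A(\lambda)e^{-B\|x\|}$ of~\cite[Theorem 1.1]{GM14}. For the shape, the exponent is deterministic and exactly linear in $\epsilon$. Let $\kappa_*$ be the essential infimum of $\kappa$ under $\nu$, and
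$$\gamma=\min\{J(y,s):\ s+\mu(y)=1\}>0.$$

\begin{coro}\label{shape}
Let $d\ge2$. For $\nu$-almost every $\lambda$ and every $\epsilon\in(0,1)$,
$$\lim_{t\to\infty}-\frac1t\log\Pb_\lambda\big((1-\epsilon)tA_\mu\cap\Zd\not\subset H_t\big)=\epsilon\min(\kappa_*,\gamma).$$
\end{coro}

In dimension one, the whole front can be slowed down at a linear cost, and the rate function is convex.

\begin{theorem}\label{dimone}
Let $d=1$ and $x\ne0$. There is a convex function $\Phi_x:\R_+\to\R_+$, vanishing exactly on $[0,\mu(x)]$, such that for $\nu$-almost every $\lambda$,
$$\forall u\ge0\qquad\lim_{n\to\infty}-\frac1n\log\Pb_\lambda(t(nx)>nu)=\Phi_x(u).$$
\end{theorem}

For the lower large deviations, a rate function $\Psi_x$ is constructed under $(E)$ in~\cite[Theorem 1.3]{GM14}. Its positivity is obtained there only under $(E')$, from an annealed estimate. We show that no independence is needed.

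\begin{theorem}\label{lower}
Let $d\ge1$. For every $\epsilon>0$ there are $B=B(\epsilon,d,\lambda_{\min},\lambda_{\max})>0$ and an almost surely finite $A(\lambda)$ such that
\begin{equation}\label{eqlower}
\forall x\in\Zd\qquad\P_\lambda\big(t(x)\le(1-\epsilon)\mu(x)\big)\le A(\lambda)e^{-B\|x\|}.
\end{equation}
For $x\ne0$, there is a convex function $\Psi_x:(0,\infty)\to\R_+$, vanishing exactly on $[\mu(x),\infty)$, such that for $\nu$-almost every $\lambda$,
$$\forall u>0\qquad\lim_{n\to\infty}-\frac1n\log\Pb_\lambda(t(nx)\le nu)=\Psi_x(u).$$
\end{theorem}

Putting the two tails together, we get complete large deviation principles.

\begin{theorem}\label{LDP}
For $d\ge 2$ there is a constant $\lambda_0(d)$ such that the following holds. Suppose that
\begin{itemize}
\item[(a)] $d\ge1$ and the environment is constant, with any rate above $\lambda_c(\Zd)$; or
\item[(b)] $d=1$; or
\item[(c)] $d\ge2$, the rates are i.i.d., and $\lambda_{\min}\ge\lambda_0(d)$.
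\end{itemize}
Then, for $\nu$-almost every $\lambda$ and every $x\in\Zd\setminus\{0\}$, the sequence $t(nx)/n$ satisfies under $\Pb_\lambda$ a large deviation principle with speed $n$. The rate function is good, deterministic, and vanishes only at $\mu(x)$.
\end{theorem}

One might expect the same conclusion under $(E)$, as for the lower tail. This is false, so the term $\kappa(x.\lambda)$ in Theorem~\ref{main} cannot be replaced by a constant.

\begin{theorem}\label{counter}
Let $d\ge2$ and $\lambda_{\min}>\lambda_c(\Zd)$. If $\lambda_{\max}$ is large enough, there is a law $\nu$ satisfying $(E)$ with the following property. For $\nu$-almost every $\lambda$, every $x\in(\Z\setminus\{0\})^d$ and every $u>\mu(x)$, the sequence $\frac1n\log\Pb_\lambda(t(nx)>nu)$ has no limit.
\end{theorem}

For non-constant i.i.d.\ rates with $d\ge2$ and $\lambda_{\min}<\lambda_0(d)$, Theorem~\ref{main} gives the exact asymptotics, but we do not know whether they really depend on $\kappa(x.\lambda)$. Annealed probabilities are not considered in this paper.

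Subadditivity gives rate functions for a too fast growth, and for a too slow edge in dimension one (see Durrett~\cite{Dur84}). Theorem~\ref{dimone} is an adaptation of the latter argument. In higher dimension, upper tail rate functions are more recent. For first-passage percolation, see Basu, Ganguly and Sly~\cite{BGS} and Cosco and Nakajima~\cite{CN}. Two works are particularly close to ours. Dembin and Nakajima~\cite{DN} treat the chemical distance in Bernoulli percolation, for $d\ge3$ and sufficiently small deviations. They express the rate through space-time cut-points, and $J$ is the analogue of their cut-point cost. Can, Kubota and Nakajima~\cite{CKN} treat the frog model, where the delay is produced at the target, as it is in our term $\kappa$. The principle that delays in the bulk are negligible because many routes are available is used in~\cite{CN,DN,CKN}. Here the two mechanisms compete. We can handle all sizes of deviation because they act during disjoint time intervals. Our other main tool is a concentration estimate valid in every environment, proved by Kesten's martingale method~\cite{Kes93}.

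Section 2 contains the notation, the results we quote, and the concentration estimate. Upper large deviations are studied in Section 3 and lower ones in Section 4. Section 5 deals with the dependence on the target, and contains the proofs of Theorem~\ref{counter} and of case (c) of Theorem~\ref{LDP}.

\section{Preliminaries}

In Sections 2 to 4, unless otherwise stated, $C$ and $c$ are positive constants that depend only on $d,\lambda_{\min},\lambda_{\max}$ and may change from line to line. We set $\lb=2d\lambda_{\max}$.

\subsection{Definition of the model}

We use the graphical construction on $\Zd\times\R$. Each site carries a Poisson process of death marks with rate $1$, and each edge $e$ a Poisson process of marks with rate $\lambda_e$. A path moves forward in time, may cross an edge at one of its marks, and avoids death marks. We write $(y,s)\to(z,t)$ if a path joins these points. Then $\xi^A_t=\{z: A\times\{0\}\to(z,t)\}$. We denote by $\tau^A$ the extinction time of this process and by $t^A(z)$ the time when it hits $z$. The law $\P_\lambda$ is invariant under time shifts and time reversal.

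Two elementary bounds will be used often. Fix a site and a time interval of length $t$. Counting self-avoiding paths, we see that for every integer $k\ge1$,
\begin{equation}\label{speed}
\P_\lambda\left(\begin{array}{c}\text{successive edge marks in this interval}\\ \text{lead to distance $k$ from this site}\end{array}\right)\le\frac{(\lb t)^k}{k!}\le\Big(\frac{e\lb t}k\Big)^k.
\end{equation}
This is at most $e^{-k}$ if $k\ge Mt$, where $M=\lceil e^2\lb\rceil$. Next, if $A$ is finite and $z\in A$,
\begin{equation}\label{kill}
\P_\lambda\left(\begin{array}{c}\text{in $[0,1]$, no edge touching $A$ has a mark, and}\\ \text{$z$ is the only site of $A$ without a death mark}\end{array}\right)\ge e^{-C|A|}.
\end{equation}

The essential hitting time $\sigma(x)\ge t(x)$ of~\cite{GM12} is defined as follows. Let $u_1=t(x)$. Let $v_k$ be the time when the progeny of $(x,u_k)$ dies out, and $u_{k+1}=\inf\{t\ge v_k:x\in\xi^0_t\}$. Under $\Pb_\lambda$ there is almost surely a first index $K(x)$ with $u_{K(x)}<v_{K(x)}=\infty$, and $\sigma(x)=u_{K(x)}$. The coupling time is
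$$t'(x)=\inf\{T\ge 0:\ \forall t\ge T\quad x\notin\xi^{\Zd}_t\setminus\xi^0_t\}.$$

\subsection{Previous results}

\begin{prop}[{\cite[Proposition 5, Lemma 8]{GM12}, \cite[Theorem 3.1, proof of Lemma 2.6]{GM14}}]\label{known}
There is $\rho>0$ such that for all $\lambda\in\Lambda$, $x\in\Zd$ and $t\ge0$,
\begin{gather}
\P_\lambda(\tau^0=\infty)\ge\rho,\qquad\P_\lambda(t<\tau^0<\infty)\le Ce^{-ct},\label{finite}\\
\Pb_\lambda(\sigma(x)>C\|x\|+t)\le Ce^{-ct},\qquad\Pb_\lambda(t'(x)>\sigma(x)+t)\le Ce^{-ct}.\label{linear}
\end{gather}
Under $\Pb_\lambda$, the marks after time $\sigma(x)$, seen from $(x,\sigma(x))$, have law $\Pb_{x.\lambda}$.
\end{prop}

We also use two facts about the classical supercritical process, which extend to all $\lambda\in\Lambda$ by monotonicity. First, by~\cite[Theorem I.2.30]{Lig99},
\begin{equation}\label{big}
\P_\lambda(\tau^A<\infty)\le e^{-c|A|}.
\end{equation}
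Second, the process restricted to a coordinate half-space, and started from any of its sites, survives with probability at least some $\rho'>0$. See~\cite{DG83} for $d=1$; for $d\ge2$ this follows from survival in slabs~\cite{BG}.

Finally, the Markov property at time $t(x)$ gives
\begin{equation}\label{compare}
\rho\,\P_\lambda(t(x)\le t)\le\Pb_\lambda(t(x)\le t)\le\rho^{-1}\P_\lambda(t(x)\le t).
\end{equation}

\subsection{Concentration of the hitting times}

Given an integer $L\ge1$, we say that $(y,s)$ is \emph{forward alive} if $(y,s)\to\Zd\times\{s+L\}$, \emph{backward alive} if $\Zd\times\{s-L\}\to(y,s)$, and \emph{doubly alive} if both hold.

\begin{lemma}\label{alive}
Let $\lambda\in\Lambda$. The set $B_L\times\{0\}$ contains a doubly alive point with probability at least $1-e^{-cL}$. Moreover,
$$\P_\lambda\left(\begin{array}{c}(0,0)\text{ is forward alive, }(x,t)\text{ is}\\ \text{backward alive, and }(0,0)\not\to(x,t)\end{array}\right)\le Ce^{-cL}+\Pb_\lambda(t'(x)\ge t).$$
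\end{lemma}

\begin{proof}
Let $\eta^+,\eta^-\subset B_L$ be the sets of forward and backward alive sites at time $0$. They are independent, and each misses a given set $A\subset B_L$ with probability at most $e^{-c|A|}$, by~\eqref{big}. Let $S$ be an independent Bernoulli subset of $B_L$ with density $1-e^{-c}$. Then
$$\P_\lambda(\eta^+\cap\eta^-=\varnothing)\le\E\,e^{-c|\eta^-|}=\P(\eta^-\cap S=\varnothing)\le\E\,e^{-c|S|},$$
which is exponentially small in $|B_L|$. On the second event, by~\eqref{finite} and time reversal, we have $\tau^0=\infty$ and $x\in\xi_t^{\Zd}$ outside a set of probability $Ce^{-cL}$. Then $t'(x)\ge t$.
\end{proof}

We center the hitting times with
$$D_\lambda(y,z)=\inf\Big\{\sum_{i<k}\Eb_{z_i.\lambda}[\sigma(z_{i+1}-z_i)]:\ k\ge0,\ z_0=y,\ z_k=z\Big\}.$$
This function satisfies the triangle inequality. By Proposition~\ref{known} and~\eqref{speed},
\begin{equation}\label{Dbounds}
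c\|x\|\le\Eb_\lambda[t(x)]\le D_\lambda(0,x)\le\Eb_\lambda[\sigma(x)]\le C\|x\|.
\end{equation}

\begin{prop}\label{conc}
For all $\lambda\in\Lambda$, $N\ge1$ and $x\in B_N$,
$$\Pb_\lambda\big(|t(x)-D_\lambda(0,x)|>N^{3/4}\ \text{ or }\ t'(x)>D_\lambda(0,x)+N^{3/4}\big)\le Ce^{-cN^{1/5}}.$$
\end{prop}

\begin{proof}
We may take $N$ large. Let $L=\lceil N^{1/5}\rceil$, and call an event negligible if its probability is at most $Ce^{-cL}$. Fix $C_1$ such that $\{\sigma(x)\ge C_1N\}$ is negligible under $\Pb_\lambda$. For an integer $q$, let $\mathcal E$ be the event that the following holds for all $y,z\in B_{N^2}$ with $\|z-y\|\le8ML$ and all integers $i\in[0,N^2]$:
\begin{itemize}
\item the paths from $(y,i)$ stay in $B^y_{4ML}$ until time $i+4L$;
\item if $(y,i)$ is forward alive, then it has an infinite progeny, it infects $z$ before time $i+qL$, and it is connected to every backward alive integer point $(z,i')$ with $i+qL\le i'\le N^2$.
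\end{itemize}
By~\eqref{speed}, \eqref{finite}, \eqref{linear} and Lemma~\ref{alive}, we can fix a constant $q$ such that $\mathcal E^c$ is negligible.

\emph{Step 1: $\sigma(x)$ is close to $t(x)$.} Estimates of this kind appear in~\cite{GM12,HHV}; we give a short proof of the one we need. By~\eqref{finite} and the Markov property, outside a negligible event we have $K(x)\le L$ and $v_k-u_k\le L$ for $k<K(x)$. Suppose also that $\mathcal E$ occurs, $\tau^0=\infty$ and $\sigma(x)\le C_1N$. Let $k<K(x)$ and $i=(\lfloor u_k\rfloor-L)^+$. A path from $(0,0)$ to $(x,u_k)$ is at a forward alive point at time $i$. Following an infinite path from this point until time $i+4L>v_k$, we find a forward alive point within distance $8ML$ of $x$. Hence $u_{k+1}\le u_k+(4+q)L$. So $\sigma(x)-t(x)\le CL^2$ outside a negligible event.

\emph{Step 2: inserting time.} Let $\P^*=\P_\lambda(\cdot\mid\xi^0_L\ne\varnothing)$ and $X=\min(t(x),C_1N)$. Let $\omega_k$ be the configuration of marks in the slab $\Zd\times((k-1)L,kL]$. These slabs are independent under $\P^*$, and only the first is conditioned. Fix $k\le\lceil C_1N/L\rceil$. Build $\omega'$ from $\omega$ by deleting $\omega_k$ and putting $q+1$ fresh independent slabs in its place, the first with the law of $\omega_k$ and the others unconditioned. The later slabs are thus delayed by $qL$, and $\omega'$ has law $\P^*$. We claim that
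\begin{equation}\label{insert}
\omega,\omega'\in\mathcal E\quad\Longrightarrow\quad X(\omega')\le X(\omega)+qL.
\end{equation}
This is clear unless $T=X(\omega)$ lies in $((k-1)L,C_1N)$. In that case, let $\pi$ be a path of $\omega$ from $(0,0)$ to $(x,T)$, and $a$ its point at time $(k-2)^+L$. In $\omega'$, the point $a$ is a forward alive descendant of $(0,0)$; for $k=1$ this comes from the conditioning. If $T<(k+1)L$, then $a$ is within spatial distance $4ML$ of $x$, so it infects $x$ in $\omega'$ before time $T+qL$. Otherwise, the point $a'=(\pi((k+1)L),(k+1+q)L)$ is backward alive in $\omega'$, and there $a\to a'\to(x,T+qL)$. This proves~\eqref{insert}.

\emph{Step 3: the martingale.} Let $\Delta_k=\E^*[X|\omega_1,\dots,\omega_k]-\E^*[X|\omega_1,\dots,\omega_{k-1}]$. The conditional mean of $X(\omega')-X(\omega)$ is $-\Delta_k(\omega)$ given the first $k$ slabs of $\omega$, and is $\Delta_k(\omega')$ given the first $k$ slabs of $\omega'$. Since $0\le X\le C_1N$, \eqref{insert} gives
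$$\E^*(|\Delta_k|-qL)^+\le Ce^{-cL}.$$
Truncate $\Delta_k$ at $\pm qL$ and subtract the conditional mean. This gives martingale increments bounded by $2qL$, whose sum differs from $X-\E^*X$ by at most $Ce^{-cL}$ in $L^1$. There are at most $CN/L$ of them. By Azuma's inequality, the event $\{|X-\E^*X|>L\sqrt N\}$ is negligible.

By~\eqref{finite}, $\P^*$ and $\Pb_\lambda$ are at total variation distance at most $Ce^{-cL}$. Step 1, \eqref{linear} and~\eqref{Dbounds} then give $|D_\lambda(0,x)-\E^*X|\le CL^2$. They also give $t'(x)\le t(x)+CL^2$ outside a negligible event. As $L\sqrt N+L^2=o(N^{3/4})$, the result follows.
\end{proof}

\subsection{The norm $\mu$ and the function $J$}

The next lemma is a standard form of the subadditive shape argument; compare~\cite{Boi,Zer}.

\begin{lemma}\label{subadd}
Let $f_\lambda(y,z;s)=f_{y.\lambda}(0,z-y;s)$ be measurable in $\lambda$ and non-decreasing in $s\ge0$, with
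$$0\le f_\lambda(y,z;s)\le C(\|z-y\|+s),\qquad f_\lambda(y,w;s+t)\le f_\lambda(y,z;s)+f_\lambda(z,w;t).$$
Then there is a Lipschitz, convex, positively homogeneous function $F$ on $\Rd\times\R_+$ such that, almost surely, $f_\lambda(0,y;s)=F(y,s)+o(\|y\|+s)$. Moreover, almost surely, for all rational $(y,s)$ and with $m$ running over the integers such that $my\in\Zd$,
\begin{equation}\label{blocks}
\liminf_{m\to\infty}\ \lim_{k\to\infty}\frac1{km}\sum_{i<k}f_\lambda(imy,(i+1)my;ms)\le F(y,s).
\end{equation}
\end{lemma}

\begin{proof}
The assumptions make $f_\lambda$ $C$-Lipschitz in each variable. For integer $(y,s)$, Kingman's theorem shows that $f_\lambda(0,ny;ns)/n$ converges almost surely and in $L^1$. By the Lipschitz property, the limit is invariant under all translations, so it is a constant $F(y,s)$. This function is homogeneous and Lipschitz, and taking means shows that it is subadditive. It extends to $\Rd\times\R_+$, and the convergence is uniform on compact sets by equicontinuity. The inner limit in~\eqref{blocks} exists by Birkhoff's theorem and is a conditional expectation of $f_\lambda(0,my;ms)/m$. It therefore tends to $F(y,s)$ in $L^1$, hence almost surely along a subsequence.
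\end{proof}

Applied to $D_\lambda$, the lemma gives a function $\mu$ with $D_\lambda(0,x)=\mu(x)+o(\|x\|)$. By Proposition~\ref{conc} and the Borel--Cantelli lemma, $t(x)\sim\mu(x)$ almost surely on survival. To see that $\mu$ is even, take $t=D_\lambda(0,x)+2\|x\|^{3/4}$. Time reversal, Proposition~\ref{conc} and Harris' inequality give
$$\P_\lambda(0\in\xi^x_t)=\P_\lambda(x\in\xi^0_t)\ge\P_\lambda(\tau^0=\infty,\ x\in\xi_t^{\Zd})-o(1)\ge\rho^2-o(1).$$
By~\eqref{compare} and Proposition~\ref{conc}, this forces $D_\lambda(x,0)\le t+\|x\|^{3/4}$ for large $x$. So $\mu$ is a norm.

Say that a site $v$ is \emph{$(\eta,R)$-regular} if $|D_\lambda(v,v+x)-\mu(x)|\le\eta\|x\|+R$ for all $x$. The probability of this tends to $1$ as $R\to\infty$. By the ergodic theorem, almost surely,
\begin{equation}\label{regular}
\forall\eta>0\qquad\lim_{R\to\infty}\limsup_{n\to\infty}\ n^{-d}\,|\{v\in B_n\text{ not $(\eta,R)$-regular}\}|=0.
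\end{equation}
In particular, for $R$ and then $n$ large, each site of $B_n$ is within distance $\eta n$ of a regular site. Hence, almost surely,
\begin{equation}\label{uniform}
\max_{y,z\in B_n}|D_\lambda(y,z)-\mu(z-y)|=o(n).
\end{equation}

Now let
$$p^\lambda_t(y,z)=\P_\lambda(\xi^y_t=\{z\}),\qquad j_\lambda(y,z;s)=-\log\sup_{t\ge s}p_t^\lambda(y,z).$$
We have $p^\lambda_{s+t}(y,w)\ge p^\lambda_s(y,z)p^\lambda_t(z,w)$ and $p^\lambda_t(y,y)\ge e^{-(1+\lb)t}$, and $p^\lambda_1(y,z)\ge c$ for neighbours. So Lemma~\ref{subadd} applies to $j_\lambda$ and defines $J$. By~\eqref{finite} and~\eqref{speed},
\begin{equation}\label{pdecay}
p^\lambda_t(0,y)\le Ce^{-c(t+\|y\|)}.
\end{equation}
Thus $J(y,s)\ge c(s+\|y\|)$, and $\gamma>0$.

\begin{lemma}\label{propI}
The function $I_k$ is positively homogeneous, and $I_k(x,T)$ is continuous in $(k,x,T)$. It does not depend on $k$ when $k\ge J(0,1)$. The function $I_k(x,\cdot)$ vanishes on $[0,\mu(x)]$ and is concave on $[\mu(x),\infty)$, with slopes at least $\min(k,\gamma)$.
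\end{lemma}

\begin{proof}
Homogeneity and continuity are clear from~\eqref{defI}. Write $\mu$ as the maximum of the linear forms $\phi\le\mu$, and set $\gamma_\phi=\inf\{J(y,s):s-\phi(y)=1\}$. Then $\gamma\le\gamma_\phi\le J(0,1)$. For fixed $\phi$, we minimize first at a fixed value of $w=s-\phi(y)$. The points with $w\le0$ do no better than $(0,0)$, so
$$I_k(x,T)=\inf_\phi\inf_{w\ge0}\big\{\gamma_\phi w+k(T-\phi(x)-w)^+\big\}=\inf_\phi\ \min(k,\gamma_\phi)\,(T-\phi(x))^+.$$
The remaining statements follow from this formula.
\end{proof}

\section{Quenched upper large deviations}

We assume $d\ge2$ until Subsection~\ref{sub1d}. Theorem~\ref{main} rests on two propositions. The first says that a cluster which is not very thin spreads at the normal speed, except with superexponentially small probability. For a large integer $n$, set
$$\beta=\frac1{200(d+1)},\qquad\ell=\lceil n^{1-\beta}\rceil.$$
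For $(y,s)\in\Zd\times\N$, the \emph{cell} $Q(y,s)$ is $B^y_\ell\times[s,s+\ell]$. The \emph{forward cluster} of a segment $\{w\}\times[t_1,t_2]$, possibly reduced to a point, is the set of points that can be reached from it. Its \emph{backward cluster} is the set of points from which it can be reached. Volumes are taken for the product of the counting and Lebesgue measures. A cluster is \emph{fat} in a cell if their intersection has volume at least $n^{1.8}$.

\begin{prop}\label{connect}
There are events $\mathcal G_n=\mathcal G_n(\lambda)$ with the following properties.
\begin{itemize}
\item[(i)] For $n$ large, uniformly in $\lambda\in\Lambda$, we have $\P_\lambda(\mathcal G_n^c)\le\exp(-cn^{1+\beta/5})$. On $\mathcal G_n$, a forward cluster that is fat in $Q(0,s)$, with $s\le n$, contains a point $(v,t)$ with $v\notin B_\ell$ and $t\le s+C_2\ell$. Here $C_2$ is a constant.
\item[(ii)] For almost every $\lambda$, all $K\ge1$ and $\epsilon\in(0,1)$, and $n\ge n_0(\lambda,K,\epsilon)$, the following holds on $\mathcal G_n$. If $y,z\in B_{Kn}$ and $s+\mu(z-y)+\epsilon n\le t\le n$, then every forward cluster that is fat in $Q(y,s)$ meets every backward cluster that is fat in $Q(z,t)$.
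\end{itemize}
\end{prop}

The second proposition concerns shielding. Let $g_R(T)=\P_\lambda(\forall t\le T\ \ \zeta_t\subset B_R)$. Since $\zeta_T$ contains $0$, attractiveness gives $g_R(T+T')\le g_R(T)g_R(T')$. So $\kappa_R(\lambda)$ exists and is non-increasing in $R$, and
\begin{equation}\label{gR}
g_R(T)\ge e^{-\kappa_R(\lambda)T},\qquad\kappa_R(\lambda)\le\sum_{e\ni0}\lambda_e\le\lb.
\end{equation}

\begin{prop}\label{shield}
Let $\lambda\in\Lambda$, let $R\ge1$ be an integer and let $T,V\ge0$. Then
\begin{gather}
\P_\lambda\Big(\int_0^T|\zeta_t\cap B_R|\,dt\le V\Big)\le\exp\big(-\kappa_R(\lambda)T+C(R+V/R)\big),\label{smallvol}\\
c\le\kappa(\lambda)\le\kappa_R(\lambda)\le\kappa(\lambda)+CR^{-\beta}.\label{kappaunif}
\end{gather}
For every non-empty set $A$ disjoint from $B^x_R$,
\begin{equation}\label{shieldlow}
\P_\lambda(\tau^A=\infty,\ t^A(x)>T)\ge\rho'e^{-\kappa_R(x.\lambda)T}.
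\end{equation}
\end{prop}

We first deduce Theorem~\ref{main} and Corollary~\ref{shape} from these statements. We then derive Proposition~\ref{shield} from Proposition~\ref{connect}, which is proved last.

\subsection{Proof of Theorem~\ref{main} from Propositions~\ref{connect} and~\ref{shield}}

Set $n=\lceil\|x\|+T\rceil$ and $E=\{t(x)>T,\ \tau^0=\infty\}$. It is enough to estimate $\P_\lambda(E)$.

\subsubsection{Upper bound}
This part only requires $n\to\infty$. Fix $\epsilon\in(0,1)$, and a constant $K$ such that $\P_\lambda(H_n\not\subset B_{Kn})\le e^{-2\lb n}$. Let $\Omega_n$ be the event that $\mathcal G_n$ occurs, that $H_n\subset B_{Kn}$, and that no path in $B_{Kn}\times[0,n]$ moves by more than $\epsilon n$ within a time $2\ell$. By~\eqref{speed}, the last condition fails with probability at most $e^{-c\epsilon n\log n}$ for large $n$. So $\P_\lambda(\Omega_n^c)\le2e^{-2\lb n}$ for large $n$. This can be neglected, because $I_{\kappa(x.\lambda)}(x,T)\le\lb n$.

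Suppose that $E\cap\Omega_n$ occurs, and let $\mathcal C$ be the forward cluster of $(0,0)$. Let $s$ be the first element of $\ell\N$ such that $s+\ell>T$, or such that $\mathcal C$ is fat in some cell $Q(y,s)$ with $y\in\ell\Zd$. If $s+\ell\le T$, choose such a $y$. Otherwise choose $y\in\ell\Zd$ within distance $\ell$ of $\xi^0_s$. In both cases $s\le T$ and $y\in B_{2Kn}$. We now describe one event before time $s$ and one after it.

\emph{Before time $s$.} Some path from $(0,0)$ reaches $Q(y,s)$ by time $T$, and it stays in $B^y_{2\epsilon n}$ during $[(s-\ell)^+,s]$. Suppose that $s\ge\ell$. By minimality of $s$, the volume of $\mathcal C$ between times $s-\ell$ and $s$ is at most $C(n/\ell)^dn^{1.8}\le n^{1.81}$. Hence the following event $F(y,s)$ occurs: the set of times $r\in[s-\ell,s]$ such that
$$|\xi^0_r|\le n^{0.9}\qquad\text{and}\qquad\xi^0_r\cap B^y_{2\epsilon n}\ne\varnothing$$
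has measure at least $1$. By Markov's inequality, \eqref{kill} and Lemma~\ref{subadd}, for large $n$,
\begin{equation}\label{before}
\P_\lambda(F(y,s))\le e^{Cn^{0.9}}\int_{s-\ell}^s\sum_{z\in B^y_{2\epsilon n}}p^\lambda_{r+1}(0,z)\,dr\le e^{-J(y,s)+C\epsilon n}.
\end{equation}
If $s=0$, then $\|y\|\le2\epsilon n$. We let $F(y,0)$ be the sure event for such $y$, and the empty event for other $y$. The final bound in~\eqref{before} remains true.

\emph{After time $s$.} Let $v=s+\mu(x-y)+2\epsilon n$, and suppose that $v<T$. Then $s+\ell\le T$, so $\mathcal C$ is fat in $Q(y,s)$. Since $t(x)>T$, the backward cluster $\mathcal C'$ of $\{x\}\times[0,T]$ does not meet $\mathcal C$. By Proposition~\ref{connect}(ii), it is fat in no cell $Q(x,r)$ with $v-\ell\le r\le T$. Hence the following event $F'(y,s)$ occurs: the volume of $\mathcal C'$ in $B^x_\ell\times[v,T]$ is at most $n^{1.81}$.

This event depends only on the marks in $[v,T]$. Read backward from time $T$ and centered at $x$, the sections of $\mathcal C'$ form the process $\zeta$ in the environment $x.\lambda$. So~\eqref{smallvol}, with $R=\lfloor n^{0.9}\rfloor$, gives
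\begin{equation}\label{after}
\P_\lambda(F'(y,s))\le\exp\big(-\kappa(x.\lambda)(T-s-\mu(x-y))^++C\epsilon n\big).
\end{equation}
If $v\ge T$, we let $F'(y,s)$ be the sure event, and~\eqref{after} still holds.

For fixed $(y,s)$, the events $F(y,s)$ and $F'(y,s)$ depend on disjoint time intervals, so they are independent. Summing over the polynomially many pairs $(y,s)$, we obtain
$$\P_\lambda(E\cap\Omega_n)\le\exp\big(-I_{\kappa(x.\lambda)}(x,T)+C\epsilon n\big)$$
for large $n$, where $C$ does not depend on $\epsilon$.

\subsubsection{Lower bound}
By compactness and Lemma~\ref{propI}, we may work along a sequence of pairs $(x,T)$ such that
$$\|x\|\to\infty,\qquad x/\|x\|\to\hat x,\qquad(x,T)/n\to(x_0,T_0),\qquad\kappa(x.\lambda)\to k_0.$$
By density, it is enough to prove that for each rational $(y,s)$ with $y\notin\R\hat x$,
\begin{equation}\label{goal}
\limsup-\frac1n\log\P_\lambda(E)\le J(y,s)+k_0\big(T_0-s-\mu(x_0-y)\big)^+.
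\end{equation}
Fix $\epsilon\in(0,1)$. We prescribe three successive behaviours.

\emph{A thin process.} Let $m\ge 1$ satisfy $my\in\Zd$. By~\eqref{pdecay}, the supremum defining $j_\lambda(0,my;ms)$ can be restricted to a bounded set of times that does not depend on $\lambda$. By~\eqref{speed}, there is thus a radius $R_m$ such that, for each environment $\lambda'\in\Lambda$, some $t\ge ms$ satisfies
$$\P_{\lambda'}\big(\xi^0_t=\{my\},\ H_t\subset B_{R_m}\big)\ge\tfrac14e^{-j_{\lambda'}(0,my;ms)}.$$
We concatenate $\lceil n/m\rceil$ such events, with $m$ large and chosen by~\eqref{blocks}. On the resulting event, the process stays within distance $R_m$ of the line $\R y$, whose distance to $x$ tends to infinity. For large $n$, we get a non-random time $s'\ge ns$ and a site $z=ny+O(1)$ such that
$$\P_\lambda\big(\xi^0_{s'}=\{z\},\ t(x)>s'\big)\ge e^{-n(J(y,s)+\epsilon)}.$$

\emph{A normal growth.} By~\eqref{kappaunif}, we can fix $R$ such that $\kappa_R\le\kappa+\epsilon$ on $\Lambda$. Let $r=(1-\epsilon)n\mu(x_0-y)$, and note that $y\ne x_0$. By~\eqref{uniform} and Proposition~\ref{conc}, for large $n$, the process started from $z$ survives and avoids $B^x_R$ during a time $r$ with probability at least $\rho/2$.

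\emph{Shielding.} At time $s'+r$, we apply~\eqref{shieldlow} with duration $(T-s'-r)^+$.

The Markov property now gives
$$\P_\lambda(E)\ge\frac{\rho\rho'}2\exp\Big(-n(J(y,s)+\epsilon)-(\kappa(x.\lambda)+\epsilon)(T-ns-r)^+\Big).$$
Letting $n\to\infty$ and then $\epsilon\to0$ proves~\eqref{goal}.\qed

\subsection{Proof of Corollary~\ref{shape}}

By Lemma~\ref{propI}, $I_{\kappa(x.\lambda)}(x,t)\ge\epsilon t\min(\kappa_*,\gamma)$ when $\mu(x)\le(1-\epsilon)t$. The upper bound above is uniform over these $x$, so it suffices to sum it.

Conversely, take $(y,s)$ with $s+\mu(y)=\epsilon$ and $J(y,s)=\epsilon\gamma$. Take $x_0$ with $\mu(x_0)=1-\epsilon$, in the direction of $-y$ if $y\ne0$. Testing~\eqref{defI} with $(y,s)$ and with $(0,0)$ gives $I_k(x_0,1)\le\epsilon\min(k,\gamma)$. For $\eta>0$, the sites $x$ with $\kappa(x.\lambda)\le\kappa_*+\eta$ have positive density. By the ergodic theorem, we can find such sites $x_t\in(1-\epsilon)tA_\mu$ with $x_t/t\to x_0$. We apply Theorem~\ref{main} to $(x_t,t)$ and let $\eta\to0$.\qed

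\subsection{Proof of Proposition~\ref{shield} from Proposition~\ref{connect}}

We start with~\eqref{smallvol}, which is trivial if $T\le R$. Let
$$g^0_R(T)=\P_\lambda(\zeta_T=\{0\},\ \forall t\le T\ \ \zeta_t\subset B_R).$$
Since $g_R^0(T)^k\le g_R(kT)$ for all $k$, we have $g^0_R(T)\le e^{-\kappa_RT}$.

For $1\le r\le R$, let $S_r=B_r\setminus B_{r-1}$, and let $\zeta^r\subset\zeta$ be the process built with the edges inside $B_r$ only. For $s\in[T-R,T]$, consider
$$E(r,s)=\Big\{\int_0^s|\zeta^r_t\cap S_r|\,dt\le V/R,\quad|\zeta^r_s|\le2V/R\Big\}.$$
On the event in~\eqref{smallvol}, there is an $r$ such that $E(r,s)$ occurs for a set of times $s$ of measure at least $R/2$. Condition on $\zeta^r$ up to time $s$, and suppose that $E(r,s)$ occurs. With probability at least $e^{-\lb V/R}$, no edge leaving $B_r$ has a mark before time $s$ while its inner end is in $\zeta^r$. In that case $\zeta=\zeta^r$ up to time $s$. Using~\eqref{kill} at time $s$, we get
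$$\P_\lambda(E(r,s))\le e^{CV/R}g^0_R(s+1)\le e^{CV/R+\lb R-\kappa_RT}.$$
Summing over $r$ and integrating over $s$ proves~\eqref{smallvol}.

For~\eqref{shieldlow}, choose a coordinate half-space that meets $A$ and not $B^x_R$. Ask that the process survive inside this half-space, and that the backward cluster of $\{x\}\times[0,T]$ stay in $B^x_R$ down to time $0$. These events use disjoint sets of marks, and together they imply the event in~\eqref{shieldlow}. We conclude with~\eqref{gR}. Comparing~\eqref{shieldlow} with~\eqref{linear} as $T\to\infty$ gives $\kappa_R\ge c$, with $c$ independent of $R$ and of the environment.

It remains to prove the last inequality in~\eqref{kappaunif}. Let $n$ be large, $R=\lfloor n^{0.9}\rfloor$ and $T=n-C_2\ell$. Suppose that $\mathcal G_n$ occurs and that $\zeta$ stays in $B_\ell$ until time $n$. By Proposition~\ref{connect}(i), the forward cluster of $\{0\}\times[0,n]$ is fat in no cell $Q(0,s)$ with $s\le T$. So $\int_0^T|\zeta_t|\,dt\le n^{1.81}$. By~\eqref{gR} and~\eqref{smallvol},
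$$e^{-\kappa_\ell n}\le g_\ell(n)\le\P_\lambda(\mathcal G_n^c)+e^{-\kappa_Rn+C\ell}.$$
As $\kappa_\ell\le\lb$, the term $\P_\lambda(\mathcal G^c_n)$ is at most half of the left-hand side. Since $\ell\ge2R$, we obtain
$$\kappa_R\le\kappa_\ell+Cn^{-\beta}\le\kappa_{2R}+CR^{-\beta}.$$
Every large integer $R$ arises in this way. Summing along $R,2R,4R,\dots$ ends the proof.\qed

\subsection{Proof of Proposition~\ref{connect}}

We show that there are at most $n^{1.01}$ local defects. We then join two fat clusters by a randomly chosen route, which visits any given point with probability $O(n^{-7/6})$. Set $N=\lceil n^\beta\rceil$, and define alive points with $L=\lceil N^{1/5}\rceil$.

\subsubsection{Good points}
Two points $(w,k)$ and $(w',k')$ of $\Z^{d+1}$ form a \emph{step} if
$$D_\lambda(w,w')+N^{4/5}\le k'-k\le N.$$
By~\eqref{Dbounds}, there is a constant $M_1\ge4M$ such that $B^{w'}_L\subset B^w_{M_1N}$ for every step. The point $(w,k)$ is \emph{good} if the following three conditions hold, and \emph{bad} otherwise.
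\begin{itemize}
\item[(G1)] During $[k-2N,k+2N]$, no sequence of successive edge marks leads from $B^w_{M_1N}$ to the complement of $B^w_{2M_1N}$, or the other way.
\item[(G2)] The set $B^w_L\times\{k\}$ contains a doubly alive point.
\item[(G3)] For each step from $(w,k)$ to some $(w',k')$, every forward alive point of $B^w_L\times\{k\}$ is connected to every backward alive point of $B^{w'}_L\times\{k'\}$.
\end{itemize}
For a step, and for $v\in B^w_L$ and $v'\in B^{w'}_L$, we have $D_\lambda(v,v')+(2M_1N)^{3/4}<k'-k$ when $n$ is large. So~\eqref{speed}, Lemma~\ref{alive} and Proposition~\ref{conc} show that a point is bad with probability at most $Ce^{-cL}$. Thanks to (G1), being good depends only on the marks within distance $CN$.

Let $\mathcal G_n$ be the event that $[-n^2,n^2]^{d+1}$ contains at most $n^{1.01}$ bad points. All the points used below lie in this box. Split it into $CN^{d+1}=O(n^{0.005})$ classes, in each of which the points are good independently. If $\mathcal G_n$ fails, some class contains $n$ bad points. Hence, for large $n$,
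$$\P_\lambda(\mathcal G_n^c)\le CN^{d+1}\big(Cn^{2d+2}e^{-cL}\big)^n\le\exp(-cn^{1+\beta/5}).$$

A \emph{route} is a sequence $(w_0,k_0),\dots,(w_r,k_r)$, with $r\ge1$, whose consecutive points form steps. It is good if all its points are good. By (G2) and (G3), if a route is good and $(w_0,k_0)$ is forward alive, then this point is connected to every backward alive point of $B^{w_r}_L\times\{k_r\}$.

From now on, we fix a configuration in $\mathcal G_n$. Probabilities refer only to the choice of routes.

\subsubsection{Alive points in a fat cluster}
Suppose that the forward cluster of a segment above $w$ is fat in $Q(y,s)$. From its part in the cell, remove the points $(v,t)$ such that $\|v-w\|\le2M_1N$ or $(v,\lfloor t\rfloor)$ is bad. A volume at least $n^{1.8}/2$ remains. By (G1), a path from the segment to a remaining point $(v,t)$ starts before time $\lfloor t\rfloor-L$, and at that time it is within distance $2M_1N$ of $v$. Its point at that time is forward alive. Each point obtained in this way accounts for a volume at most $CN^d$.

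The cluster therefore contains a set $U$ of at least $n^{7/4}$ forward alive integer points, all within distance $2\ell$ of $(y,s)$. In the same way, a backward cluster that is fat in $Q(z,t)$ contains a set $U'$ of at least $n^{7/4}$ backward alive integer points within distance $2\ell$ of $(z,t)$.

\subsubsection{Leaving a fat cluster}
Let $h\in[2\ell,n]$ be an integer, $C_3$ a large integer constant, and $s_1=s+C_3h$. Choose $a=(v,i)$ uniformly in $U$ and, independently, $W$ uniformly in $B_h$. Divide $[i,s_1]$ at integer times into intervals with lengths in $[N/3,N]$. At each division time $k$, take the point
$$\Big(v+\Big\lfloor\frac{k-i}{s_1-i}\,(y+W-v)\Big\rfloor,\ k\Big).$$
Consecutive points are at spatial distance at most $1+2N/(C_3-1)$. By~\eqref{Dbounds}, for $C_3$ large they form a route from $a$ to $(y+W,s_1)$.

Fix an integer point $p\ne a$, with time coordinate $k$. For the route to contain $p$, we need $\|p-a\|=k-i$, and each coordinate of $W$ must lie in a given interval of length $(s_1-i)/(k-i)\ge1$. So, given $a$, the route contains $p$ with probability at most $C(1+\|p-a\|)^{-d}$. This bound also holds for $p=a$. A sphere of radius $r$ in $\Z^{d+1}$ has $O(r^d)$ points, so the route contains $p$ with probability at most
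\begin{equation}\label{fan}
\frac C{|U|}\sum_{a\in U}(1+\|p-a\|)^{-d}\le C|U|^{-d/(d+1)}\le Cn^{-7/6}.
\end{equation}
Here we used $d\ge2$. The route is therefore good with probability $1-o(1)$.

To prove (i), take $y=0$ and $h=4\ell$. Since $\|W\|>2\ell$ with probability at least $1/2$, some good route ends at $(W,s_1)$ with $\|W\|>2\ell$. By (G2), the cluster contains a point of $B_L^W\times\{s_1\}$. This gives (i) with $C_2=4C_3$.

\subsubsection{Joining two fat clusters}
To prove (ii), take $h=\lceil\epsilon n/(4C_3+8)\rceil$ and $t_1=t-C_3h$. The previous construction gives a route from a point of $U$ to $(y+W,s_1)$. Reversing time, and keeping the same $W$, we also get a route from $(z+W,t_1)$ to a point of $U'$. Both are good with probability $1-o(1)$. We link them in three stages.

First stay at $y+W$ for a time $\Sigma$, chosen independently and uniformly in $\{h,\dots,2h\}$, using steps with durations in $[N/3,N]$. Next, if $z\ne y$, let $r=\lceil\|z-y\|/N^{9/10}\rceil$ and visit the sites
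$$w_i=y+W+\lfloor\tfrac ir(z-y)\rfloor,\qquad0\le i\le r,$$
with steps of durations $\lceil D_\lambda(w_i,w_{i+1})+N^{4/5}\rceil\le CN^{9/10}$. Finally stay at $z+W$ until time $t_1$.

We must check that enough time is left for the last stage. Let $\eta\in(0,1/2)$. Each $w_i$ is uniform in a box of radius $h$ contained in $B_{3Kn}$, and $h$ is proportional to $n$. By~\eqref{regular}, there is $R$ such that, for large $n$, each $w_i$ is $(\eta,R)$-regular with probability at least $1-\eta^2$. So, with probability at least $1-\eta$, at most $\eta r$ of the sites $w_0,\dots,w_{r-1}$ are not regular. A step from a regular site lasts at most $\mu(z-y)/r+2\eta N^{9/10}$ for large $n$. The second stage then lasts at most $\mu(z-y)+C\eta Kn$. We choose $\eta$ with $C\eta K\le\epsilon/4$. Since $(2C_3+2)h\le\epsilon n/2$, a time at least $\epsilon n/4$ is left, and the route can be completed.

The first and last stages contain a given point with probability at most $Ch^{-d}$, since this determines $W$. For fixed $i$, prescribing the $i$th point of the second stage determines $W$ and then $\Sigma$. So this stage contains a given point with probability at most $C(r+1)h^{-d-1}$. Both bounds are $O(n^{-2})$, with constants depending on $K$ and $\epsilon$.

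Thus, with probability at least $1/2-o(1)$, we obtain a good route from a point of $U$ to a point of $U'$. The first point is connected to the second, so the two clusters meet. All the estimates are uniform in $y,z,s,t$ and in the clusters.\qed

\subsection{Proof of Theorem~\ref{dimone}}\label{sub1d}

By reflection and scaling, we may take $x=1$. For $y\le z$, let
$$f_\lambda(y,z;t)=-\log\P_\lambda\big(\forall s\le t\quad\xi_s^{(-\infty,y]}\subset(-\infty,z]\big)\in[0,\lambda_{\max}t].$$
By the Markov property and attractiveness, $f_\lambda(y,w;s+t)\le f_\lambda(y,z;s)+f_\lambda(z,w;t)$ for $y\le z\le w$. Kingman's theorem shows that $f_\lambda(0,n;nu)/n$ converges almost surely and in $L^1$ to a constant $\Phi(u)$. These functions of $u$ are non-decreasing and $\lambda_{\max}$-Lipschitz, so the convergence holds for all $u$ at once. Taking means in the subadditive inequality shows that $\Phi$ is convex.

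If $\xi^0$ survives, then $\xi_s^0$ and $\xi_s^{(-\infty,0]}$ have the same rightmost point for all $s$, since paths cannot cross without meeting. Therefore
$$\P_\lambda(t(n+1)>nu,\ \tau^0=\infty)\le e^{-f_\lambda(0,n;nu)}.$$

For the converse, we must slow down the front while keeping the process alive. Fix $m$ and let $t_i=1+imu$. Let $E_i$ be the event that, during $[t_i,t_{i+1}]$, no path reaches the site $(i+1)m+1$ from
$$\big((-\infty,im]\times\{t_i\}\big)\cup\big((-\infty,im-R]\times[t_i,t_{i+1}]\big).$$
By~\eqref{speed}, we can choose $R=R(m,u)$ such that $\P_\lambda(E_i)\ge\frac12e^{-f_\lambda(im,(i+1)m;mu)}$ for all $i$. These events are independent, and they use only the marks inside $[-R,\infty)$. Ask in addition that $\xi^0_1=\{-R-1\}$ with $t(1)>1$, and that the process then survive inside $(-\infty,-R-1]$. We get a constant $c_R>0$ such that
$$\P_\lambda(t(km+1)>kmu,\ \tau^0=\infty)\ge c_R\,2^{-k}\exp\Big(-\sum_{i<k}f_\lambda(im,(i+1)m;mu)\Big).$$
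The proof of~\eqref{blocks} applies to this sum. As $t(n)$ increases with $n$ and $\Phi$ is continuous, the two bounds give the announced limit, with $\Phi_1=\Phi$.

Finally, $\Phi$ vanishes on $[0,\mu(1)]$ by the law of large numbers and continuity. It is positive beyond $\mu(1)$ by the exponential bound of~\cite[Theorem 1.1]{GM14} recalled after Theorem~\ref{main}, since $(E_0)$ and $(E)$ coincide when $d=1$.\qed

\section{Lower large deviations}

\subsection{Proof of Theorem~\ref{lower}}

As in Grimmett and Kesten~\cite{GK}, we cut a fast path into pieces. The pieces occupy disjoint time intervals, so they are independent in a fixed environment. We measure them with $D_\lambda$ instead of $\mu$, which gives a bound valid in every environment.

Fix $\epsilon\in(0,1)$. For an integer $N$, let $\theta=N^{-9/10}$ and
$$S=\sup_{\lambda\in\Lambda}\ \sum_{z\in\Zd}\P_\lambda(t(z)\le N)\,e^{\theta D_\lambda(0,z)}.$$
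By~\eqref{speed} and~\eqref{Dbounds}, the sites outside $B_{MN}$ contribute $o(1)$ as $N\to\infty$. By~\eqref{compare} and Proposition~\ref{conc}, the sites of $B_{MN}$ with $D_\lambda(0,z)>N+(MN)^{3/4}$ contribute at most $CN^d\exp(CN^{1/10}-cN^{1/5})=o(1)$. The other sites contribute at most $CN^de^{\theta N}$. We can thus fix $N$ such that $S\le e^{(1+\epsilon)\theta N}$.

Let $x\ne0$ and $k=\lceil(1-\epsilon)D_\lambda(0,x)/N\rceil$. If $t(x)\le kN$, there are $m\le k$ and sites $0=z_0,\dots,z_m=x$ such that each $(z_i,iN)$ infects $z_{i+1}$ within a time $N$. Since $\sum_iD_\lambda(z_i,z_{i+1})\ge D_\lambda(0,x)$, we get for every $\lambda\in\Lambda$
$$\P_\lambda\big(t(x)\le(1-\epsilon)D_\lambda(0,x)\big)\le e^{-\theta D_\lambda(0,x)}\sum_{m=1}^kS^m\le k\,e^{2\theta N}e^{-\epsilon^2\theta D_\lambda(0,x)}.$$
Almost surely $D_\lambda(0,x)\sim\mu(x)$, so this bound, used with $\epsilon/2$, proves~\eqref{eqlower}.

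The construction of $\Psi_x$ follows~\cite{GM14}; we check that $(E_0)$ suffices. The function $\psi_\lambda(y,z;t)=-\log\P_\lambda(t^y(z)\le t)$ is subadditive, by the strong Markov property, and bounded in $\lambda$ for $t>0$. For $u>0$, Kingman's theorem gives a limit $\Psi(\lambda,u)$ of $\psi_\lambda(0,nx;nu)/n$, almost surely and in $L^1$. It is non-increasing in $u$. Its mean $\Psi_x(u)$ is convex, hence continuous.

For $w\in\Zd$ and $u'>u$, subadditivity gives $\Psi(w.\lambda,u')\le\Psi(\lambda,u)$. Letting $u'$ decrease to $u$ and using the continuity of the mean, we see that $\Psi(\cdot,u)$ is translation invariant. So it equals $\Psi_x(u)$ almost surely. By monotonicity, the convergence holds for all $u$ at once, and~\eqref{compare} transfers it to $\Pb_\lambda$. The function $\Psi_x$ vanishes on $[\mu(x),\infty)$ by the law of large numbers and continuity, and is positive elsewhere by~\eqref{eqlower}.\qed

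\subsection{Proof of Theorem~\ref{LDP}}

If $d\ge2$ and the environment is constant, then $\kappa(nx.\lambda)=\kappa_*$. In case (c), Proposition~\ref{iid} below gives $\kappa_*\ge J(0,1)$. In both situations, Theorem~\ref{main} and Lemma~\ref{propI} show that
$$-\frac1n\log\Pb_\lambda(t(nx)>nu)\longrightarrow\Phi_x(u):=I_{\kappa_*}(x,u).$$
For $d=1$, the limit $\Phi_x$ is given by Theorem~\ref{dimone}. In all cases, $\Phi_x$ is continuous and increases strictly from $0$ to $\infty$ on $[\mu(x),\infty)$. By convexity, $\Psi_x$ is continuous and strictly decreasing on $(0,\mu(x)]$, and by~\eqref{speed} it tends to infinity at $0$.

Take as rate function $+\infty$ on $(-\infty,0]$, $\Psi_x$ on $(0,\mu(x)]$ and $\Phi_x$ on $[\mu(x),\infty)$. The two tail estimates give the upper bound for closed sets. The probability of an interval lying on one side of $\mu(x)$ is the difference of two tails with distinct rates, and this gives the lower bound for open sets.\qed

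\section{About the dependence on the target}

In this section $d\ge2$, and constants do not depend on the infection rates unless this is indicated by a subscript. A \emph{trial} is a contact process started from one infected space-time point and restricted to a line parallel to an axis. It is contained in the full process. The following estimate controls trials with a large rate.

\begin{lemma}\label{trial}
Let $\tau$ be the extinction time of the contact process on $\Z$ with rate $b$, started from one site. There is $c_0>0$ such that
$$\delta(b):=\E_b[e^{c_0b\tau};\ \tau<\infty]\longrightarrow0\qquad(b\to\infty).$$
The time constant of this process also tends to $0$.
\end{lemma}

\begin{proof}
Let $r_t=\sup\xi_t^{(-\infty,0]}$ and $l_t=\inf\xi_t^{[0,\infty)}$. It is classical that $\tau=\inf\{t:r_t<l_t\}$, and that $\P_{b_0}(\exists s\ge t:\ r_s<0)\le Ce^{-ct}$ for a fixed supercritical $b_0$; see~\cite{DG83} or~\cite[Chapter VI]{Lig85}. For $b\ge b_0$, the process with rate $b$, slowed down by the factor $b_0/b$, dominates the process with rate $b_0$. This gives the claim on the time constant, and also $\P_b(t<b\tau<\infty)\le2Ce^{-ct/b_0}$. Since $\P_b(b\tau\le t)\le t/b$, any $c_0<c/b_0$ is suitable.
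\end{proof}

\subsection{Proof of Theorem~\ref{counter}}

Write $a=\lambda_{\min}$ and $b=\lambda_{\max}$. Given fair independent bits $(\epsilon_k)_{k\in\Z}$, consider the set $\{k:\epsilon_k=1,\ \epsilon_{k+1}=0\}$, which contains no two consecutive integers. Let $S_1,\dots,S_d$ be independent copies of it. Call the sites of $S_1\times\dots\times S_d$ \emph{weak} and the others \emph{strong}. An edge has rate $a$ if it touches a weak site, and rate $b$ otherwise.

The translation by any $x\in(\Z\setminus\{0\})^d$ is mixing, so $(E)$ holds. All the neighbours of a weak site are strong. Each strong site lies on a line of strong sites parallel to an axis, along which we can run a trial with rate $b$.

The idea is that shielding a weak site costs at most $2da$ per unit time. A lone particle waiting at such a site must also avoid dying, and pays about $2da+1$.

\emph{Estimates for $\kappa$.} If the origin is weak, then $\kappa(\lambda)\le2da$ by~\eqref{gR}. Suppose that it is strong. With probability $e^{-T}g_R(T)$, the origin has no death mark in $[0,T]$ and $\zeta$ stays in $B_R$. The trial from $(0,0)$ is then alive at time $T$ and contained in $B_R$, so it later dies with probability at least $c_{R,b}$. Hence $c_{R,b}\,e^{-T}g_R(T)\le\delta(b)e^{-c_0bT}$, and $\kappa(\lambda)\ge c_0b-1$.

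\emph{Estimate for $J$.} Let $r=2da+1$ and $\theta=r-\frac12$. We have $r>2$, because $\lambda_c(\Zd)\ge1/(2d)$. We divide the life of $\xi^0$ into successive phases. If a strong site is infected, we run one trial from it until that trial dies. If only weak sites are infected, we wait until the first birth or until extinction.

Let $m_k$ be the exponential moment of order $\theta$ of a waiting phase started from $k$ weak sites. Then $m_0=1$ and
$$m_k=\frac{kr}{kr-\theta}\Big(1-\frac1r+\frac{m_{k-1}}r\Big).$$
So $m_1=2r$ and $m_k\le2+2m_{k-1}/r$ for $k\ge2$. Thus $\sup_km_k=C_a<\infty$.

Let $A_t$ start from $0$ and grow at speed $\theta$ in the waiting phases and at speed $c_0b$ during trials. Take $b$ so large that $c_0b\ge\theta+1$ and $C_a\delta(b)\le1/2$. Summing over the number of trials,
$$\E_\lambda[e^{A_{\tau^0}};\ \tau^0<\infty]\le\sum_{k\ge0}C_a^{k+1}\delta(b)^k\le2C_a.$$
A lone particle dies before giving birth with probability at least $(1+2db)^{-1}$. Hence
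$$\P_\lambda(\xi^0_t=\{y\},\ A_t\ge w)\le C_{a,b}\,e^{-w}.$$
Since $A_t\ge\theta t$ as long as the process lives, this gives $J(y,s)\ge\theta s$.

Next, let $Z_t=\sum_{z\in\xi^0_t}e^{\|z\|}$. Its drift is at most $2deaZ_t$ in the waiting phases and $2debZ_t$ during trials. So $Z_te^{-C_4A_t}$ is a supermartingale, with $C_4=\max(e,2de/c_0)$. For every $w>0$,
$$p^\lambda_t(0,y)\le e^{C_4w-\|y\|}+C_{a,b}\,e^{-w}.$$
Taking $w=\|y\|/(C_4+1)$ gives $J(y,s)\ge\|y\|/(C_4+1)$.

Each coordinate axis consists of strong sites with positive probability. By Lemma~\ref{trial}, $\sup_{y\ne0}\mu(y)/\|y\|$ therefore tends to $0$ as $b\to\infty$. The two bounds on $J$ give $s+\mu(y)\le(\theta^{-1}+o(1))J(y,s)$, uniformly in $(y,s)$. Hence $\gamma\ge2da+\frac14$ for large $b$.

\emph{Conclusion.} Let $u>\mu(x)$. If $nx$ is weak, testing~\eqref{defI} with $(0,0)$ gives
$$I_{\kappa(nx.\lambda)}(x,u)\le2da\,(u-\mu(x)).$$
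If $nx$ is strong, Lemma~\ref{propI} gives
$$I_{\kappa(nx.\lambda)}(x,u)\ge(2da+\tfrac14)(u-\mu(x)).$$
Almost surely both cases occur infinitely often, and Theorem~\ref{main} ends the proof.\qed

\subsection{Independent environments}

An i.i.d.\ environment contains large regions where all the rates are nearly minimal. A thin process can wander in such a region. For large rates, this is cheaper than shielding any site.

\begin{prop}\label{iid}
There is $\lambda_0(d)$ such that $\kappa_*\ge J(0,1)$ whenever the rates are i.i.d.\ and $\lambda_{\min}\ge\lambda_0(d)$.
\end{prop}

\begin{proof}
Let $a$ be the essential infimum of the rates, and write $\P_a$, $p^a_t$ and $\kappa(a)$ for the constant environment $a$. By monotonicity, $\kappa_*\ge\kappa(a)$. We prove that for large $a$,
$$J(0,1)\le\theta\le\kappa(a),\qquad\text{where }\theta=2da-\frac{d+1/2}{d-1}.$$

\emph{Step 1: $J(0,1)\le\theta$.} Under $\P_a$, the size of $\xi^0$, killed when it leaves $\{1,2\}$, is a Markov chain with generator
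$$\begin{pmatrix}-2da-1&2da\\2&-(4d-2)a-2\end{pmatrix}.$$
Its top eigenvalue $-\chi$ satisfies $(2da+1-\chi)((4d-2)a+2-\chi)=4da$. So $\chi=2da-\frac{d+1}{d-1}+o(1)$, and $\chi<\theta$ for large $a$.

We have $\P_a(|\xi^0_t|=1)\ge c_ae^{-\chi t}$. By~\eqref{speed}, for large $t$ some $z$ satisfies $p^a_t(0,z)\ge c_at^{-d}e^{-\chi t}$. By symmetry, $p^a_{2t}(0,0)\ge p^a_t(0,z)^2>e^{-2\theta t}$ for some $t$. The map $\lambda\mapsto p^\lambda_{2t}(0,0)$ is continuous for the product topology, again by~\eqref{speed}, and the constant environment $a$ is in the support of $\nu$. Thus $p^\lambda_{2t}(0,0)>e^{-2\theta t}$ with positive probability. For such $\lambda$, $j_\lambda(0,0;2kt)\le2k\theta t$ for all $k$, and so $J(0,1)\le\theta$.

\emph{Step 2: returns from three particles.} Consider $\zeta$ under $\P_a$, started from a set of three sites containing $0$. Let $T_2$ be the first time when it has two sites. We claim that
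\begin{equation}\label{Gamma}
\Gamma:=\sup\E_a[e^{2daT_2};\ T_2<\infty]\longrightarrow0\qquad(a\to\infty),
\end{equation}
where the supremum is over the initial sets.

For $i=1,2$, let $k_i(A)$ be the number of lines in direction $i$ that meet $A$. Fix $i$. Before time $T_2$, start a trial on such a line whenever it meets $\zeta$ and carries no living trial. When a trial starts, the earlier ones are dead or live on other parallel lines. So the lifetimes, listed in the order of their starts, can be completed into an i.i.d.\ sequence. Their sum is at least $\int_0^{T_2}k_i(\zeta_s)\,ds$. Given the past at time $T_2<\infty$, all the trials die with probability at least $(1+4da)^{-2}$. If $\delta(a)\le1/2$, then $\sum_{k\ge1}\delta(a)^k\le1$, and summing over the number of trials gives
\begin{equation}\label{lines}
\P_a\Big(T_2<\infty,\ \int_0^{T_2}k_i(\zeta_s)\,ds\ge w\Big)\le(1+4da)^2e^{-c_0aw}.
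\end{equation}

Let $\eta=1/(12d)$, and fix an integer $m\ge2$ with $c_0m\eta/2\ge10d+1$. Since $|A|\le k_1(A)k_2(A)$, we have $k_1(A)+k_2(A)\ge m$ when $|A|\ge m^2$. Let $\Theta_s$ be the time spent before $s$ with $|\zeta|<m^2$. A finite set with at least two sites has at least $4d-2$ boundary edges, and $(1-\frac1{8d})(4d-2)\ge2d+\frac32$. It follows that
$$(8d)^{-\min(|\zeta_s|,m^2)}\exp\big((2d+\tfrac32)a\Theta_s-8dm^2s\big)$$
is a supermartingale up to time $T_2$. On $\{t<aT_2<\infty\}$, either $\Theta_{t/a}\ge(1-\eta)t/a$, or one of the two integrals in~\eqref{lines} is at least $m\eta t/(2a)$. Therefore
$$\P_a(t<aT_2<\infty)\le(8d)^{m^2}e^{-(2d+5/4-8dm^2/a)t}+2(1+4da)^2e^{-(10d+1)t}.$$
For large $a$ and $t\ge t_0:=(\log a)/(4d)$, this is at most $Ce^{-(2d+1)t}$. Also $\P_a(aT_2\le t_0)\le2t_0/a$, since one of the two initial sites other than $0$ must die. So $\Gamma\le2t_0a^{-1/2}+Ce^{-t_0}$, which proves~\eqref{Gamma}.

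\emph{Step 3: $\kappa(a)\ge\theta$.} From a state with two sites, $\zeta$ loses a site at rate $1$ and gains one at some rate $r\ge(4d-2)a$. Weight the holding time $s$ by $e^{2das}$. These two transitions then have masses
$$\frac1{r+1-2da}\le\frac1{(2d-2)a}\qquad\text{and}\qquad\frac r{r+1-2da}\le3.$$
Start $\zeta$ from $\{0\}$, and let $T_1$ be its first return time to this state. Summing over the number of excursions above size two, we get
$$\E_a[e^{\theta T_1};\ T_1<\infty]\le\frac{2da}{2da-\theta}\cdot\frac1{(2d-2)a}\cdot\frac1{1-3\Gamma}=\frac d{(d+1/2)(1-3\Gamma)}.$$
By~\eqref{Gamma}, this is less than $1$ for large $a$. Summing over the successive returns, we deduce that $\int_0^\infty e^{\theta t}\,\P_a(\zeta_t=\{0\})\,dt<\infty$. On the other hand, \eqref{kill} and~\eqref{gR} give $\P_a(\zeta_{T+1}=\{0\})\ge c_{R,a}\,e^{-\kappa_R(a)T}$. Hence $\kappa_R(a)\ge\theta$ for every $R$.
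\end{proof}

The argument of Step 1 bounds $J(0,1)$ by its value in the constant environment $a$, for any $a>\lambda_c(\Zd)$. So case (c) of Theorem~\ref{LDP} would extend to all i.i.d.\ environments if the inequality $J(0,1)\le\kappa$ held for the classical contact process at every supercritical rate. We have proved it only for large rates.

\begin{thebibliography}{99}

\bibitem{BGS} R.~Basu, S.~Ganguly and A.~Sly. Upper tail large deviations in first passage percolation. \emph{Comm. Pure Appl. Math.} 74 (2021).

\bibitem{BG} C.~Bezuidenhout and G.~Grimmett. The critical contact process dies out. \emph{Ann. Probab.} 18 (1990), 1462--1482.

\bibitem{Boi} D.~Boivin. First passage percolation: the stationary case. \emph{Probab. Theory Related Fields} 86 (1990), 491--499.

\bibitem{CKN} V.~H.~Can, N.~Kubota and S.~Nakajima. Upper tail large deviation for the first passage time in the frog model on $\Zd$ with $d\ge2$. arXiv:2610.14678.

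\bibitem{CN} C.~Cosco and S.~Nakajima. A variational formula for large deviations in first-passage percolation under tail estimates. \emph{Ann. Appl. Probab.} 33 (2023).

\bibitem{DN} B.~Dembin and S.~Nakajima. On the upper tail large deviation rate function for chemical distance in supercritical percolation. arXiv:2211.02605.

\bibitem{Dur84} R.~Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12 (1984), 999--1040.

\bibitem{DG82} R.~Durrett and D.~Griffeath. Contact processes in several dimensions. \emph{Z. Wahrsch. Verw. Gebiete} 59 (1982), 535--552.

\bibitem{DG83} R.~Durrett and D.~Griffeath. Supercritical contact processes on $\Z$. \emph{Ann. Probab.} 11 (1983), 1--15.

\bibitem{GM12} O.~Garet and R.~Marchand. Asymptotic shape for the contact process in random environment. \emph{Ann. Appl. Probab.} 22 (2012), 1362--1410.

\bibitem{GM14} O.~Garet and R.~Marchand. Large deviations for the contact process in random environment. \emph{Ann. Probab.} 42 (2014), 1438--1479. Statements are numbered as in the preprint arXiv:1203.2007.

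\bibitem{GK} G.~Grimmett and H.~Kesten. First-passage percolation, network flows and electrical resistances. \emph{Z. Wahrsch. Verw. Gebiete} 66 (1984), 335--366.

\bibitem{HHV} M.~Heydenreich, C.~Hirsch and D.~Valesin. Uniformity of hitting times of the contact process. arXiv:1705.00101.

\bibitem{Kes93} H.~Kesten. On the speed of convergence in first-passage percolation. \emph{Ann. Appl. Probab.} 3 (1993), 296--338.

\bibitem{Lig85} T.~M.~Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{Lig99} T.~M.~Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.

\bibitem{Zer} M.~P.~W.~Zerner. Lyapounov exponents and quenched large deviations for multidimensional random walk in random environment. \emph{Ann. Probab.} 26 (1998), 1446--1476.

\end{thebibliography}

\end{document}
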